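# Locally sharp goodness-of-fit testing for high-dimensional counts in $\ell_t$ norm, $2\le t\le\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local minimax separation rate for testing a vector of Poisson rates, or a multinomial distribution, against alternatives separated in $\ell_t$ norm. The result holds for every null, every $t\in[2,\infty]$ and every error probability $\eta\le 1/2$, with universal constants. For $t=\infty$ and fixed $\eta$ it reduces to the theorem of Kotekal, Chhor and Gao. The range $2<t<\infty$ was open, to our knowledge, even for the uniform null. When $t$ is not an integer, the rate contains a contribution from rare categories which is absent in the Gaussian model. In sup norm we also obtain the leading constant with a nonasymptotic remainder, and we characterize the sequences of nulls that have a sharp detection threshold.

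## 1 Introduction

The difficulty of testing whether a table of counts fits a given distribution depends on that distribution, on the norm that measures the discrepancy, and on the confidence required. We study the three effects together. In the Poisson model one observes
$$X\sim P_\lambda=\bigotimes_{j=1}^p\operatorname{Poisson}(\lambda_j),\qquad\lambda\in[0,\infty)^p .$$
Given $\mu_1\ge\dots\ge\mu_p\ge0$ and $t\in[2,\infty]$, the problem is to test
$$H_0:\lambda=\mu\qquad\text{against}\qquad H_1:\|\lambda-\mu\|_t\ge\varepsilon .$$
Its minimax risk over possibly randomized tests is
$$\mathcal R_{\mathcal P}(\varepsilon,\mu,t)=\inf_\varphi\Big\{P_\mu\{\varphi=1\}+\sup_{\|\lambda-\mu\|_t\ge\varepsilon}P_\lambda\{\varphi=0\}\Big\}.$$

**Definition 1.** For $\eta\in(0,1)$, the local minimax separation rate is $\varepsilon^*_{\mathcal P}(\mu,t,\eta)=\inf\{\varepsilon>0:\mathcal R_{\mathcal P}(\varepsilon,\mu,t)\le\eta\}$.

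In the multinomial model one observes $X\sim\operatorname{Multinomial}(n,q)$, where $q$ is a probability vector on $p\ge2$ categories. The null is $q=q_0$, with $q_0(1)\ge\dots\ge q_0(p)$, and the alternative is $\|q-q_0\|_t\ge\varepsilon$. The rate $\varepsilon^*_{\mathcal M}(n,q_0,t,\eta)$ is defined in the same way. A supremum over an empty alternative is zero, so $\varepsilon^*_{\mathcal M}\le2$.

### 1.1 Related work

Valiant and Valiant [16] found the local rate in $\ell_1$; see also [1]. Chhor and Carpentier [4] covered $t\in[1,2]$ by splitting the null into a bulk and a tail, and left $t>2$ open. The closest work to ours is that of Kotekal, Chhor and Gao [14], who settled $t=\infty$. With $h(x)=(1+x)\log(1+x)-x$, set
$$M(\mu)=\max_j\ \mu_j\,h^{-1}\!\Big(\frac{\log(ej)}{\mu_j}\Big),\qquad \Psi_\infty(\mu)=1+M(\mu).$$
They proved that $\varepsilon^*_{\mathcal P}(\mu,\infty,\eta)$ equals $\Psi_\infty(\mu)$ up to factors depending on $\eta$, and gave a multinomial counterpart. They also found the sharp constant in two asymptotic regimes, assuming that all rates are at least one.

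For $2<t<\infty$, Waggoner [17] studied the uniform null. His upper bound comes from $\ell_2$ and his lower bound from $\ell_\infty$, and they do not match in general. The Gaussian problem is better understood. With variances $\sigma_j^2$ and fixed $t\geq 2$, its rate is $(\sum_j\sigma_j^{2t})^{1/(2t)}$; see Ingster and Suslina [10] for equal variances and Chhor, Mukherjee and Sen [5] for the general case. This suggests the rate $1+\|\mu\|_t^{1/2}$ for counts. We will see that the suggestion is correct for fixed integer $t$, but can be wrong by a power of $p$ for other $t$.

Small error probabilities have been studied for total variation separation in [6, 7, 9, 11]. Kipnis [12, 13] obtains exact asymptotic risks for the uniform null and $t\le2$.

### 1.2 Main contributions

For $t\in[2,\infty)$ let $m=\lfloor t\rfloor$, and define
$$I=\min\Big\{J\ge\lfloor e^t\rfloor:\ \sum_{j>J}(\mu_j/t)^{m+1}\le1\Big\},\qquad U=\sum_{j>I}(\mu_j/t)^m,$$
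$$\Psi_t(\mu)=\Psi_\infty(\mu)+\sqrt t\,\Big(\sum_{j>e^t}\mu_j^t\Big)^{\frac1{2t}}+t\,U^{\frac{m+1-t}{2t}}\,\mathbf 1_{\{U\ge1\}}.\tag{1}$$
We call the three summands the head, bulk and tail terms. For a positive integer $L$, write $\mu^{[L]}=(\mu_L,\mu_{2L},\mu_{3L},\dots)$.

#### 1.2.1 The Poisson model

Let $L=\lceil\log(1/\eta)\rceil$. We prove that for all $\mu$, all $t\in[2,\infty]$ and all $\eta\le1/2$,
$$\varepsilon^*_{\mathcal P}(\mu,t,\eta)\ \asymp\ \psi_t(\mu,L):=L+\sqrt{L\mu_1}+L^{1/t}\,\Psi_t(\mu^{[L]}).\tag{2}$$
The constants are universal, so $t$ and $\eta$ may vary arbitrarily with the dimension. For fixed $\eta$ the rate is $\Psi_t(\mu)$.

In sup norm we show, with no assumption on $\mu$, that
$$\varepsilon^*_{\mathcal P}(\mu,\infty,\eta)=M(\mu)+O_\eta\Big(\sqrt{1+\mu_1+M(\mu)}\Big).$$

#### 1.2.2 The multinomial model

Set $\mu=n\,(q_0(2),\dots,q_0(p))$ and $V=nq_0(1)(1-q_0(1))$. Then, again with universal constants,
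$$\varepsilon^*_{\mathcal M}(n,q_0,t,\eta)\ \asymp\ 1\wedge\frac{L+\sqrt{LV}+L^{1/t}\,\Psi_t(\mu^{[L]})}{n}.\tag{3}$$
The sup norm expansion carries over as well. Both results follow from a direct comparison with the Poisson problem.

### 1.3 Notation

Constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$ are universal, except that they may depend on $\eta$ when $\eta>1/2$. Subscripts indicate further dependence. Zero rates are ignored in $M$, and empty sums and maxima are zero. We write $\gamma=t-m\in[0,1)$ and $\operatorname{clip}(y)=(-1)\vee(y\wedge1)$. For $\xi>0$ and $y\ge0$, let $h_\xi(y)=\xi h(y/\xi)$. The standard inequalities (A1)–(A4) are stated in the appendix.

## 2 Minimax testing rates in the Poisson model

The test and the prior are tuned by the same quantities. Given a nonincreasing vector $\nu$ and a finite $t$, compute $U$ from $\nu$ and set
$$A=\sum_{j>e^t}(\nu_j/t)^t,\qquad K^2=\max\{1,A,U^{1-\gamma}\},\qquad\tau=K^{-\frac2{1-\gamma}},\qquad v(a)=\frac{a^m(a\vee\tau)^\gamma}{K^2}.\tag{4}$$
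Then $\rho:=tK^{1/t}$ is the largest of $t$, the bulk term and the tail term of $\Psi_t(\nu)$.

**Lemma 1.** The sum $\sum_{j>e^t}v(\nu_j/t)$ is at most $3$. If $K>1$, it is at least $1$.

**Lemma 2.** If $t\ge4\Psi_\infty(\nu)$, then $\Psi_t(\nu)\le3\Psi_\infty(\nu)$.

### 2.1 Upper bound

Fix a positive integer $L$ and let $\nu=\mu^{[L]}$. We describe the test when $\mu_p>0$ and $t\le4\Psi_\infty(\nu)$. The other cases are reduced to this one in the proof.

Let $\mathcal H=\{j:\lfloor j/L\rfloor\le e^t\}$. Treating about $e^t$ leading coordinates separately is familiar from estimates for $\ell_t$ norms of Gaussian vectors; compare [8]. For $j\notin\mathcal H$ put $a_j=\mu_j/t$ and $s_j=\sqrt{a_j\vee\tau}$. The rescaled Charlier polynomial
$$Z_{j,k}=t^{-k}\sum_{i=0}^k\binom ki(-\mu_j)^{k-i}X_j(X_j-1)\cdots(X_j-i+1)$$
is unbiased for $((\lambda_j-\mu_j)/t)^k$. Unbiased polynomial estimators are a standard tool in functional estimation [18]. To deal with signs, define
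$$\tilde Z_{j,k}=Z_{j,k}\quad(k\text{ even}),\qquad\tilde Z_{j,k}=Z_{j,k}+2a_jZ_{j,k-1}\quad(k\text{ odd}).$$

Each coordinate uses two degrees $k_j'\le t<k_j$. They are $m$ and $m+1$ if $a_j\le1$, and consecutive even integers if $a_j>1$. Set
$$f_j=\sum_{i\in\{k_j',k_j\}}s_j^{t-i}\tilde Z_{j,i},\qquad d_j=s_j\,(K/s_j^t)^{1/k_j},\qquad u_j=4td_j .$$
For $j\in\mathcal H$ set $f_j=0$ and $u_j=2\Psi_\infty(\nu)+\sqrt{\mu_1}$. With $C_0=10^9$ and $\kappa=(2C_0^tK)^{-1}$, define
$$G_j=\tfrac12\big(h_{\mu_j}(|X_j-\mu_j|)-h_{\mu_j}(u_j)\big)_+,\qquad W_j=\operatorname{clip}(\kappa f_j)+G_j,$$
$$\varphi=\mathbf 1\Big\{\sum_jW_j>35L\Big\}.\tag{5}$$

**Theorem 1.** There is a universal constant $C$ such that for all $\mu$, $t\in[2,\infty]$ and $L\in\mathbb N$,
$$\mathcal R_{\mathcal P}\big(C\psi_t(\mu,L),\mu,t\big)\le2e^{-4L}.$$
The bound is attained by a nonrandomized test.

The polynomials accumulate many small perturbations, and the terms $G_j$ detect large ones. Clipping turns second moment bounds into exponential bounds, an idea taken from Catoni's work on mean estimation [3]. Gupta and Price [9] temper the $\chi^2$ statistic for a similar purpose. We have not optimized the numerical constants.

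### 2.2 Lower bound

Say that a random vector $\delta$ with nonnegative entries is *$\beta$-hidden at $\nu$* if $d_{TV}(P_\nu,\,E_\delta P_{\nu+\delta})\le\beta$. Adding independent Poisson noise to the data shows that $\delta$ is then $\beta$-hidden at every $\nu'\ge\nu$. This is the flattening argument of [14]. The same operation gives
$$\varepsilon^*_{\mathcal P}(\nu,t,\eta)\le\varepsilon^*_{\mathcal P}(\nu',t,\eta)\qquad\text{if }\nu\le\nu'\text{ coordinatewise}.\tag{6}$$

For the head term we use the one-spike prior of [14] and the truncated second moment method [10, 14]. Our estimate is uniform over all regimes.

**Proposition 1.** For each $\beta\in(0,1)$ there is $z>0$ such that the following holds for all $\nu$. If
$$\varepsilon:=M(\nu)-2z\sqrt{1+\nu_1+M(\nu)}>0,$$
then some $\delta$ with $\|\delta\|_\infty=\varepsilon$ is $\beta$-hidden at $\nu$.

For the bulk and tail terms, let $a_j=\nu_j/t$ and $s_j=\sqrt{a_j\vee\tau}$. Perturb the coordinates $j>e^t$ independently by
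$$\delta_j=ts_jB_j,\qquad B_j\sim\operatorname{Bernoulli}(w_j),\qquad w_j=\frac{\theta Kv(a_j)}{s_j^t},\qquad\theta=\frac{\beta^2e^{-5t}}{24}.\tag{7}$$
Where $a_j\ge\tau$, this is a Poisson version of the Gaussian prior in [5]. Below that level the spikes stop shrinking and become rarer. Their frequency is low enough that they are unlikely to produce any count larger than $m$.

**Proposition 2.** For each $\beta\in(0,1)$ there is $c_\beta>0$ such that, for all nonempty $\nu$ and all $t\in[2,\infty]$, some $\delta$ with $\|\delta\|_t\ge c_\beta\Psi_t(\nu)$ almost surely is $\beta$-hidden at $\nu$.

Placing independent copies of this perturbation on $L$ interleaved sets of coordinates gives the lower bound.

**Theorem 2.** For each $\beta\in(0,1)$ there is $c_\beta>0$ such that for all $\mu$, $t\in[2,\infty]$ and $L\in\mathbb N$,
$$\mathcal R_{\mathcal P}\big(c_\beta\psi_t(\mu,L),\mu,t\big)\ge(1-\beta)^L .$$

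**Corollary 1.** The rate (2) holds for every $\eta\in(0,1)$. Moreover,
$$\Psi_t(\mu)\lesssim\varepsilon^*_{\mathcal P}(\mu,t,\eta)\lesssim L\,\Psi_t(\mu).$$

*Proof.* Let $L=\lceil\log(1/\eta)\rceil$, $\zeta=\eta(1-\eta)/2$ and $\beta=\frac18\wedge\frac{1-\eta}4$. Then
$$2e^{-4L}\le\eta/10,\qquad(1-\beta)^L>\eta+\zeta.\tag{8}$$
The second inequality is immediate for $L=1$. For $L\ge2$ it follows from $\eta+\zeta\le\frac32e^{1-L}<(7/8)^L$. Theorems 1 and 2 now give (2).

By (A1), $M(\mu)\ge\sqrt{2\mu_1}$, so the rate at $\eta=1/2$ is $\Psi_t(\mu)$. The lower bound in the second claim follows from monotonicity in $\eta$ when $\eta\le1/2$, and from (2) with $L=1$ otherwise. Testing a subvector of $\mu$ is no harder than testing $\mu$, since the missing coordinates can be simulated. Hence $\Psi_t(\mu^{[L]})\lesssim\Psi_t(\mu)$, which gives the upper bound. ∎

### 2.3 Interpretation of the head, bulk and tail terms

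The rate simplifies when constants may depend on $t$.

**Corollary 2.** For fixed $t\in[2,\infty)$ and $\eta\in(0,1)$,
$$\varepsilon^*_{\mathcal P}(\mu,t,\eta)\asymp_{t,\eta}1+\|\mu\|_t^{1/2}+\Big(\sum_{j>I}\mu_j^m\Big)^{\frac{m+1-t}{2t}}.$$
The last term can be dropped if $t$ is an integer. If all rates equal $\xi$, then
$$\varepsilon^*_{\mathcal P}(\mu,t,\eta)^{2t}\asymp_{t,\eta}(1\vee p\xi^m)^{m+1-t}\,(1\vee p\xi^{m+1})^{t-m}.\tag{9}$$

*The tail term.* Take $t=5/2$ and $\xi=p^{-2/5}$. The Gaussian analogy predicts a rate of constant order, but (9) gives $p^{1/50}$.

Informally, when $p\xi^m\gg1\gg p\xi^{m+1}$, the null produces many counts equal to $m$ and none larger. Raising $k$ rates to $\Delta<1$ goes unnoticed as long as $k\Delta^m\lesssim\sqrt{p\xi^m}$ and $k\Delta^{m+1}\lesssim1$. Maximizing $k\Delta^t$ under these two constraints leads to (9).

*The passage to sup norm.* By Lemma 2, the head term dominates once $t\ge4\Psi_\infty(\mu)$. This can happen before the two norms become equivalent. If all rates equal one, it happens at $t\asymp\log p/\log\log p$, where the norms can still differ by a power of $\log p$.

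### 2.4 Asymptotic constants

Say that a sequence of testing problems has a *sharp threshold* if, for every fixed $\eta$, the ratio of the separation rates at error levels $\eta$ and $1/2$ tends to one.

**Theorem 3.** For each $\eta\in(0,1)$ there is $C_\eta$ such that, for every $\mu$,
$$\big|\varepsilon^*_{\mathcal P}(\mu,\infty,\eta)-M(\mu)\big|\le C_\eta\sqrt{1+\mu_1+M(\mu)}.$$
A sequence of nulls has a sharp threshold in sup norm if and only if $M(\mu)/\sqrt{1+\mu_1}\to\infty$. In that case $\varepsilon^*_{\mathcal P}\sim M(\mu)$.

The corresponding theorem in [14] assumes $\mu_p\ge1$. It also assumes that a maximizing index $j^*$ diverges, with $(\log j^*)/\mu_{j^*}$ tending to $0$ or $\infty$. Theorem 3 removes these conditions, so it covers vanishing rates and the transition between those two regimes.

## 3 Minimax testing rates in the multinomial model

Let $\mu$ and $V$ be as in Section 1.2.2. Since $q_0(2)\le q_0(1)\wedge(1-q_0(1))$, we have $\mu_1\le2V$. Set
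$$\zeta=\eta(1-\eta)/2,\qquad\ell=\log(8/\zeta),\qquad y=2\sqrt{n\ell},$$
and note that $L\le\ell\lesssim L$. We abbreviate $\varepsilon^*_{\mathcal M}=\varepsilon^*_{\mathcal M}(n,q_0,t,\eta)$.

### 3.1 Upper bound

As in [14], the largest category is tested separately. The remaining categories are Poissonized.

**Proposition 3.** If $n\ge64\ell$, then
$$n\varepsilon^*_{\mathcal M}\le\frac n{n-y}\,\varepsilon^*_{\mathcal P}(\mu,t,\eta-\zeta)+7\big(\sqrt{V\ell}+\ell\big).$$

### 3.2 Lower bound

The lower bound in [14] uses a prior that moves mass within the simplex. We instead turn a multinomial test into a Poisson test by normalizing the rates. Wu and Yang [18] use a similar normalization in estimation.

**Proposition 4.** If $n\ge64\ell$, then
$$\varepsilon^*_{\mathcal P}(\mu,t,\eta+\zeta)\le(n+3y)\,\varepsilon^*_{\mathcal M}+4\sqrt{V\ell}.$$

The loss $\sqrt{V\ell}$ is absorbed by a two-point bound.

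**Proposition 5.** For all $n$, we have $n\varepsilon^*_{\mathcal M}\gtrsim n\wedge(L+\sqrt{LV})$.

**Theorem 4.** The rate (3) holds for all $n$, $q_0$, $t\in[2,\infty]$ and $\eta\in(0,1)$.

*Proof.* If $n<64\ell$, both sides of (3) are of constant order, by Proposition 5 and $\varepsilon^*_{\mathcal M}\le2$. Suppose $n\ge64\ell$. The upper bound follows from Proposition 3, Theorem 1, (8) and $\mu_1\le2V$.

For the lower bound, $L+\sqrt{LV}\le n$, so Proposition 5 gives $n\varepsilon^*_{\mathcal M}\gtrsim L+\sqrt{LV}$. Theorem 2, (8) and Proposition 4 then yield
$$\psi_t(\mu,L)\lesssim\varepsilon^*_{\mathcal P}(\mu,t,\eta+\zeta)\le2n\varepsilon^*_{\mathcal M}+4\sqrt{V\ell}\lesssim n\varepsilon^*_{\mathcal M}.\qquad∎$$

### 3.3 Asymptotic constants

**Theorem 5.** For each $\eta\in(0,1)$ there is $C_\eta$ such that, for all $n$ and $q_0$,
$$\big|n\varepsilon^*_{\mathcal M}(n,q_0,\infty,\eta)-M(\mu)\big|\le C_\eta\sqrt{1+V+M(\mu)}.$$
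A sequence of problems with $n\to\infty$ has a sharp threshold in sup norm if and only if $M(\mu)/\sqrt{1+V}\to\infty$. In that case $\varepsilon^*_{\mathcal M}\sim M(\mu)/n$.

Theorems 4 and 5 also hold for nonrandomized tests. Rounding the rejection probability at $1/2$ at most doubles the risk, and (8) leaves room to apply Proposition 3 at level $\eta/2$.

## 4 Discussion

### 4.1 Uniformity testing

For uniform $q_0$, Theorem 4 and (9) give
$$\varepsilon^*_{\mathcal M}\asymp_{t,\eta}\frac1n\Big(1\vee\frac{n^m}{p^{m-1}}\Big)^{\frac{m+1-t}{2t}}\Big(1\vee\frac{n^{m+1}}{p^m}\Big)^{\frac{t-m}{2t}}.$$
This closes the gap left in [17] for $2<t<\infty$. For integer $t$ and small $\varepsilon$, the sample complexity is of order $\varepsilon^{-1}+p^{1/t-1}\varepsilon^{-2}$.

### 4.2 Remaining questions

The test (5) depends on $t$, and we do not know the cost of adapting to it. We also do not treat sharp constants for finite $t$, or separately prescribed errors of the two types as in [11].

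## 5 Proofs for results in the Poisson model

By the definition of $M$,
$$h_{\nu_j}(M(\nu))\ge\log(ej)\qquad\text{whenever }\nu_j>0,\tag{10}$$
with equality at a maximizing index.

### 5.1 Properties of the rate

*Proof of Lemma 1.* Write $a_j=\nu_j/t$. By (4), $\tau\le1$, $\tau U\le1$ and $\tau^{\gamma-1}=K^2$. Consider $S=\sum_{j>e^t}a_j^m(a_j\vee\tau)^\gamma$. The indices with $a_j\ge\tau/2$ contribute at most $2A\le2K^2$.

Every other index exceeds $I$. Otherwise $I>\lfloor e^t\rfloor$ and $a_I<\tau/2$, and minimality of $I$ would give
$$1<\sum_{j\ge I}a_j^{m+1}\le a_I(1+U)<1 .$$
These indices therefore contribute at most $\tau^\gamma U\le K^2$. Thus $S\le3K^2$.

Conversely, $S\ge A\vee\tau^\gamma U$. If $K>1$, then either $K^2=A$, or $K^2=U^{1-\gamma}$ and $\tau=1/U$. In both cases $S\ge K^2$. ∎

*Proof of Lemma 2.* Let $\Psi=\Psi_\infty(\nu)\ge1$ and assume $t<\infty$. By (10) and (A1), $\log j\le\Psi\log(1+\Psi/\nu_j)$. For $j>e^t$ this gives $\nu_j\le2\Psi j^{-1/\Psi}$. If $k\ge3\Psi$, then $k/\Psi\ge2+k/(3\Psi)$, and so
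$$\Big(\sum_{j>e^t}\nu_j^k\Big)^{1/k}\le2\Psi e^{-t/(3\Psi)}\Big(\sum_{j>e^t}j^{-2}\Big)^{1/k}\le2\Psi e^{-t/(3\Psi)}.$$
Taking $k=m\ge t-1\ge3\Psi$ shows that $U\le(2\Psi/t)^m<1$, so the tail term vanishes. Taking $k=t$ bounds the square of the bulk term by $2\Psi te^{-t/(3\Psi)}\le6\Psi^2/e\le4\Psi^2$. ∎

### 5.2 Upper bound

We work in the setting of Section 2.1, and write $\delta=\lambda-\mu$ and $x_j=\delta_j/t$. Put $v_j=v(a_j)$ for $j\notin\mathcal H$, and $v_j=0$ otherwise.

If $i=\lfloor j/L\rfloor\ge1$, then $\mu_j\le\nu_i$, and each $i$ corresponds to at most $L$ indices $j$. Since $v$ is increasing, Lemma 1 and (4) give
$$\sum_jv_j\le3L,\qquad s_j^t\le K\quad(j\notin\mathcal H).\tag{11}$$
In particular, $d_j\ge s_j$.

**Lemma 3.** Let $j\notin\mathcal H$. Then $E_\mu f_j=0$ and $E_\lambda f_j\ge|x_j|^t$. If $|\delta_j|\le300u_j$, then
$$E_\lambda f_j^2\le C_0^t\big(K^2v_j+K\,E_\lambda f_j\big).$$

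*Proof.* Drop the index $j$. The generating function of the polynomials is
$$g(z)=\sum_it^iZ_i\frac{z^i}{i!}=e^{-\mu z}(1+z)^X.$$
It satisfies $E_\lambda g(z)=e^{\delta z}$ and $E_\lambda g(z)g(z')=e^{\delta z+\delta z'+\lambda zz'}$. Comparing coefficients,
$$E_\lambda Z_i=x^i,\qquad E_\lambda Z_i^2=\sum_{r=0}^i\binom ir^2\frac{r!}{t^r}(a+x)^rx^{2(i-r)}.$$
Since $\lambda\ge0$, we have $x\ge-a$ and hence $x+2a\ge|x|$. Thus $E_\lambda\tilde Z_i\ge|x|^i$ for both parities of $i$. All polynomials used have degree at least two, so $E_\mu f=0$. As $k'\le t<k$,
$$E_\lambda f\ge\sum_{i\in\{k',k\}}s^{t-i}|x|^i\ge|x|^t.\tag{12}$$

Let $b=a\vee|x|\vee x^2$. For $i\le t+2\le2t$, the bound $r!\le(2t)^r$ gives
$$E_\lambda Z_i^2\le\big(|x|+\sqrt{2(a+x)}\big)^{2i}\le(10b)^i.$$
Odd degrees are used only when $a\le1$, in which case $a\le\sqrt b$. Therefore $E_\lambda\tilde Z_i^2\le9(10b)^i$, and
$$E_\lambda f^2\le18\cdot10^{2t}\sum_{i\in\{k',k\}}s^{2(t-i)}\big(a^i+|x|^i+x^{2i}\big).\tag{13}$$
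We bound the three terms in turn.

1. We have $s^{2(t-i)}a^i=s^{2t}(a/s^2)^i\le s^{2t}(a/s^2)^m=K^2v$. Indeed, $i\ge m$ if $a\le1$, and $a=s^2$ if $a>1$.
2. We have $s^{t-i}\le K$. For $s\ge1$ this follows from (11). For $s<1$ we have $i\le m+1$, so $s^{t-i}\le s^{\gamma-1}\le\tau^{(\gamma-1)/2}=K$. The second term is thus at most $Ks^{t-i}|x|^i$.
3. Since $|x|\le1200d$ and $d\ge s$, we have $s^{t-i}|x|^i\le s^t(1200d/s)^k\le1200^{2t}K$. The third term is thus at most $1200^{2t}Ks^{t-i}|x|^i$.

Insert these bounds in (13) and use (12). The result follows because $36\cdot12000^{2t}\le C_0^t$. ∎

**Lemma 4.** For every $j$, $u_j\ge1\vee\sqrt{\mu_j}$. Moreover, $\sum_j\exp(-h_{\mu_j}(u_j))\le5L$.

*Proof.* On $\mathcal H$ the first claim is clear. If $j\in\mathcal H$ and $i=\lfloor j/L\rfloor\ge1$, convexity and (10) give
$$h_{\mu_j}(u_j)\ge h_{\nu_i}(2M(\nu))\ge2\log(ei).$$
So $\mathcal H$ contributes at most $L+L\sum_i(ei)^{-2}\le2L$ to the sum.

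Let $j\notin\mathcal H$ and drop the index. We first check that $d\ge1$. If $a>1$, then $d\ge s>1$. If $a\le1$, then $d^{m+1}=Ks^{1-\gamma}\ge K\tau^{(1-\gamma)/2}=1$. Also $d\ge\sqrt a$, so $u=4td\ge1\vee\sqrt\mu$.

By (A1) and Bernoulli's inequality,
$$h_\mu(u)\ge2td\log(1+d/a)\ge2t\log(1+d^2/a)\ge k\log(d^2/a).$$
Hence $e^{-h_\mu(u)}\le a^kd^{-2k}=s^{2t}(a/s^2)^k/K^2\le v$. Now sum over $j$ using (11). ∎

*Proof of Theorem 1.* Assume first that $\mu_p>0$ and $t\le4\Psi_\infty(\nu)$. We use the inequality $e^{\pm\operatorname{clip}(y)}\le1\pm y+y^2$, valid for all real $y$.

**Type I error.** By (A2), $P_\mu\{2G_j>y\}\le2e^{-h_{\mu_j}(u_j)-y}$ for $y\ge0$. Integrating gives $E_\mu e^{G_j}-1\le2e^{-h_{\mu_j}(u_j)}$. Together with Lemma 3, this yields
$$E_\mu e^{W_j}\le E_\mu e^{\operatorname{clip}(\kappa f_j)}+e\,(E_\mu e^{G_j}-1)\le1+v_j+2e\cdot e^{-h_{\mu_j}(u_j)}.$$
By independence, (11) and Lemma 4, $E_\mu\exp(\sum_jW_j)\le e^{31L}$. Markov's inequality bounds the Type I error by $e^{-4L}$.

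**Type II error.** Fix $\lambda$, and partition the coordinates into
$$S_1=\{j:|\delta_j|>300u_j\},\qquad S_2=\mathcal H^c\setminus S_1,\qquad S_3=\mathcal H\setminus S_1 .$$

Let $j\in S_1$ and $\omega_j=\delta_j^2/(\mu_j+|\delta_j|)$. Lemma 4 gives $\omega_j\ge150$. By (A1) and (A2), the event $|X_j-\lambda_j|<|\delta_j|/2$ has probability at least $1-2e^{-\omega_j/12}$. On this event $|X_j-\mu_j|\ge|\delta_j|/2\ge2u_j$, so convexity gives
$$G_j\ge\tfrac14h_{\mu_j}(|\delta_j|/2)\ge\omega_j/32.$$
Therefore $E_\lambda e^{-W_j}\le3e\cdot e^{-\omega_j/32}\le e^{-\omega_j/64}$.

For $j\in S_2$, Lemma 3 and the choice of $\kappa$ give
$$E_\lambda e^{-W_j}\le1-\kappa E_\lambda f_j+\kappa^2E_\lambda f_j^2\le\exp\big(v_j-\tfrac\kappa2|x_j|^t\big).$$
For $j\in S_3$ we have $W_j\ge0$. Markov's inequality now yields
$$P_\lambda\{\varphi=0\}\le\exp\Big(38L-\frac1{64}\sum_{S_1}\omega_j-\frac\kappa2\sum_{S_2}|x_j|^t\Big).$$

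Suppose this probability exceeds $e^{-4L}$. Then $\Omega:=\sum_{S_1}\omega_j\lesssim L$ and $\sum_{S_2}|x_j|^t\le84L/\kappa$. From $\|\delta_{S_1}\|_2^2\le\Omega(\mu_1+\|\delta_{S_1}\|_2)$ we obtain
$$\|\delta_{S_1}\|_t\le\|\delta_{S_1}\|_2\le\Omega+\sqrt{\Omega\mu_1}\lesssim L+\sqrt{L\mu_1}.$$
Next, since $\rho\le4\Psi_t(\nu)$,
$$\|\delta_{S_2}\|_t\le t\,(168LC_0^tK)^{1/t}\lesssim L^{1/t}\rho\lesssim L^{1/t}\Psi_t(\nu).$$
Finally, $|\mathcal H|\le2Le^t$, so $\|\delta_{S_3}\|_t\lesssim L^{1/t}(\Psi_\infty(\nu)+\sqrt{\mu_1})$. Altogether $\|\delta\|_t\lesssim\psi_t(\mu,L)$, which proves the theorem in this case.

**Large $t$.** If $t>r:=4\Psi_\infty(\nu)$, including $t=\infty$, use the test built for $\ell_r$. We have $\|\delta\|_r\ge\|\delta\|_t$. By Lemma 2 and concavity,
$$L^{1/r}\Psi_r(\nu)\le rL^{1/r}\le r+L.$$
Thus $\psi_r(\mu,L)\lesssim\psi_t(\mu,L)$, as required.

**Zero rates.** Apply the test to the positive rates, and also reject if any category in $S_0=\{j:\mu_j=0\}$ is observed. This adds no Type I error. If $\|\delta_{S_0}\|_t\ge4L$, the Type II error is at most $\exp(-\|\delta_{S_0}\|_1)\le e^{-4L}$. The required separation therefore grows by at most $4L$. ∎

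### 5.3 Lower bound

Write $M=M(\nu)$ and $\sigma=\sqrt{1+\nu_1+M}$. By (A1), $h_{\nu_j}(M)\ge M^2/(2\sigma^2)$. Taking the geometric mean of this bound and (10) gives
$$\frac\sigma M\,h_{\nu_j}(M)\ge\sqrt{\tfrac12\log(ej)}\qquad\text{whenever }\nu_j>0.\tag{14}$$

*Proof of Proposition 1.* Let $k$ attain the maximum defining $M$, and put $\xi=\nu_k$. Let $\delta$ equal $\varepsilon$ at one uniformly chosen coordinate in $\{1,\dots,k\}$, and zero elsewhere. By flattening, we may assume that the first $k$ rates all equal $\xi$. The likelihood ratio is then
$$T=\frac1k\sum_{j\le k}g(X_j),\qquad g(x)=e^{-\varepsilon}(1+\varepsilon/\xi)^x .$$
Let $u=\varepsilon+z\sigma=M-z\sigma$. For $x\le\xi+u$,
$$\log g(x)\le(\xi+u)\log(1+\varepsilon/\xi)-\varepsilon\le h_\xi(u)\le\frac uMh_\xi(M)\le\log(ek)-\frac z{\sqrt2}.$$
The second inequality follows by maximizing over $\varepsilon$, the third by convexity, and the fourth from (14).

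Let $T'=k^{-1}\sum_{j\le k}g(X_j)\mathbf 1_{\{X_j\le\xi+u\}}$. Under the null, Chebyshev's inequality gives
$$ET'=P\{\operatorname{Poisson}(\xi+\varepsilon)\le\xi+\varepsilon+z\sigma\}\ge1-z^{-2}.$$
The bound on $g$ gives $\operatorname{Var}T'\le e^{1-z/\sqrt2}$. Since $T\ge T'$, the total variation distance is
$$E(1-T)_+\le E|1-T'|\le z^{-2}+e^{1/2-z/\sqrt8}.$$
This is at most $\beta$ for large $z$. ∎

*Proof of Proposition 2.* **The head term.** For $\xi\ge0$ and $\Delta>0$,
$$\operatorname{KL}\big(\operatorname{Poisson}(\xi)\,\|\,\operatorname{Poisson}(\xi+\Delta)\big)\le\Delta^2/(\xi+\Delta).$$
Pinsker's inequality therefore gives
$$d_{TV}\Big(\operatorname{Poisson}(\xi),\ \operatorname{Poisson}\big(\xi+\beta^2(1\vee\sqrt\xi)\big)\Big)\le\beta.\tag{15}$$
If $M$ exceeds a sufficiently large multiple of $1+\sqrt{\nu_1}$, depending only on $\beta$, Proposition 1 hides a spike of size at least $M/2$. Otherwise apply (15) to the first coordinate. In either case, a perturbation of sup norm at least $c_\beta\Psi_\infty(\nu)$ is $\beta$-hidden.

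By Lemma 2 and $\Psi_t\le\Psi_\infty+2\rho$, it remains to treat the case
$$t\le4\Psi_\infty(\nu),\qquad\rho>C_\beta\Psi_\infty(\nu),$$
where $C_\beta\ge4$ is a large constant. Here $K>1$ and $\Psi_t\le3\rho$. We use the prior (7). It is well defined because $w_j=\theta(s_j^t/K)(a_j/s_j^2)^m\le\theta$.

**Indistinguishability.** Fix $j>e^t$ with $a_j>0$, since otherwise $w_j=0$, and drop the index. Let $P$ and $Q$ be the Poisson laws with means $ta$ and $t(a+s)$. Put $H^2=H^2(P,(1-w)P+wQ)$. Then
$$H^2\le\sum_{x\ge0}\min\Big\{\frac{w^2(Q(x)-P(x))^2}{P(x)},\ w\,|Q(x)-P(x)|\Big\}.$$

If $a\ge\tau$, then $s^2=a$, and $H^2\le w^2\chi^2(Q\|P)=w^2(e^t-1)\le\theta^2e^tv(a)$.

If $a<\tau$, then $a\le s^2=\tau\le s\le1$. Hence $|Q(x)-P(x)|\le(2ts)^x/x!$ and $P(x)\ge e^{-t}(ta)^x/x!$. Use the first entry of the minimum for $x\le m$, and the second for $x>m$:
$$\begin{aligned}H^2&\le w^2e^t\sum_{x\le m}\frac{(4ts^2/a)^x}{x!}+w\sum_{x>m}\frac{(2ts)^x}{x!}\\&\le e^{5t}w^2(s^2/a)^m+e^{2t}ws^{m+1}\\&=(\theta^2e^{5t}+\theta e^{2t})\,v(a).\end{aligned}$$
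The last step uses $s^{1-\gamma}=1/K$.

By Lemma 1, the squared Hellinger distances sum to at most $6\theta e^{5t}=\beta^2/4$. By (A4), $\delta$ is $\beta/2$-hidden.

**Separation.** Let $Y=\sum_jB_js_j^t$, so that $\|\delta\|_t=tY^{1/t}$. Lemma 1 gives $EY\ge\theta K$, and $\operatorname{Var}Y\le(\max_js_j^t)\,EY$. For $j>e^t$, (10) and (A1) give
$$t\sqrt{a_j}\le\sqrt{\nu_j\log j}\le M.$$
Also $t\sqrt\tau\le t\le4\Psi_\infty(\nu)$. Thus $ts_j\le4\Psi_\infty(\nu)$, and Chebyshev's inequality yields
$$P\{Y<\theta K/2\}\le\frac{4\max_js_j^t}{\theta K}\le\frac{96}{\beta^2}\Big(\frac{4e^5\Psi_\infty(\nu)}\rho\Big)^t\le\frac\beta2$$
once $C_\beta$ is large enough.

Condition the prior on $Y\ge\theta K/2$. This changes the mixture by at most $\beta/2$ in total variation. The conditioned perturbation is therefore $\beta$-hidden, and it satisfies
$$\|\delta\|_t\ge(\theta/2)^{1/t}\rho\ge\beta e^{-5}\rho/7.\qquad∎$$

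*Proof of Theorem 2.* Suppose $L$ pairs of laws are each within $\beta$ in total variation. Coupling the pairs independently shows that their products satisfy $1-d_{TV}\ge(1-\beta)^L$. We combine this fact with Le Cam's bound in (A4), in two ways.

First, write $\operatorname{Poisson}(\mu_1)$ as a sum of $L$ independent $\operatorname{Poisson}(\mu_1/L)$ variables, and apply (15) to each. The risk at separation $\beta^2(L\vee\sqrt{L\mu_1})$ is then at least $(1-\beta)^L$. If $p<L$, then $\Psi_t(\mu^{[L]})=1$ and we are done.

Otherwise let $\nu=\mu^{[L]}$. For $r=0,\dots,L-1$, consider the block of coordinates $\{iL-r:1\le i\le p/L\}$. These blocks are disjoint, and $\mu_{iL-r}\ge\nu_i$. Place an independent copy of the perturbation from Proposition 2 on each block. Each copy is $\beta$-hidden by flattening. The combined perturbation has $\ell_t$ norm at least $c_\beta L^{1/t}\Psi_t(\nu)$, so the risk at that separation is also at least $(1-\beta)^L$. Taking the larger of the two separations proves the theorem. ∎

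### 5.4 Fixed $t$ and asymptotic constants

*Proof of Corollary 2.* Let $d^2=e(1\vee\|\mu\|_t)$. Since $\mu_j\le\|\mu\|_t\,j^{-1/t}$, (A1) and Bernoulli's inequality give
$$h_{\mu_j}(2td)\ge t\log(d^2/\mu_j)\ge\log(ej).$$
Hence $\sqrt{2\mu_1}\le M(\mu)\le2td$. Also $\sum_{j\le e^t}\mu_j^t\le(e\mu_1)^t$. The head and bulk terms together are therefore of order $1+\|\mu\|_t^{1/2}$. Removing the indicator in (1) changes the rate by at most $t$. The first claim now follows from Corollary 1. For $t=m$, the last term is at most $\|\mu\|_t^{1/2}$.

Now let all rates equal $\xi$. If $p\xi^{m+1}\ge1$, then $\sum_{j>I}\xi^m\le t^{m+1}/\xi$ and $\xi^{\gamma-1}\le p\xi^t$. Both sides of (9) are then of order $p\xi^t$. If $p\xi^{m+1}<1$, then $I=\lfloor e^t\rfloor$, $\sum_{j>I}\xi^m=p\xi^m+O_t(1)$ and $p\xi^t\le(p\xi^m)^{1-\gamma}$. Both sides are then of order $(1\vee p\xi^m)^{1-\gamma}$. ∎

*Proof of Theorem 3.* Let $M=M(\mu)$ and $\sigma=\sqrt{1+\mu_1+M}$. The lower bound is Proposition 1 with $\beta<1-\eta$.

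For the upper bound, reject when $\|X-\mu\|_\infty>M+z\sigma$. Convexity, (10) and (14) give, for $\mu_j>0$,
$$h_{\mu_j}(M+z\sigma)\ge\Big(1+\frac{z\sigma}M\Big)h_{\mu_j}(M)\ge\log(ej)+z\sqrt{\tfrac12\log(ej)}.$$
By (A2), the Type I error is at most
$$2\sum_{j\ge1}\frac1{ej}\exp\Big(-z\sqrt{\tfrac12\log(ej)}\Big).$$
This series converges for every $z>0$, and it tends to zero as $z\to\infty$.

Suppose $|\lambda_j-\mu_j|=M+z\sigma+w$ for some $j$, with $w\ge z\sigma$. Acceptance forces $|X_j-\lambda_j|\ge w$. By Chebyshev's inequality, this has probability at most
$$\lambda_j/w^2\le(\sigma^2+2w)/w^2\le z^{-2}+2z^{-1}.$$
Thus $\varepsilon^*_{\mathcal P}\le M+2z\sigma$ for some $z$ depending only on $\eta$.

If $M/\sqrt{1+\mu_1}\to\infty$, then $\sigma=o(M)$ and the threshold is sharp. Otherwise $M=O(\sqrt{1+\mu_1})$ along a subsequence. On it, (2) shows that the rate at level $1/2$ is $O(\sqrt{1+\mu_1})$, while the rate at level $\eta$ is $\gtrsim\sqrt{L(1+\mu_1)}$. Their ratio stays above $2$ for a sufficiently small fixed $\eta$. ∎

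## 6 Proofs for results in the multinomial model

Write $q^-=(q(2),\dots,q(p))$. If $n\ge64\ell$, then $y\le n/4$, and (A1) and (A2) give
$$P\{|\operatorname{Poisson}(s)-s|\ge y\}\le2e^{-y^2/(4n)}=\zeta/4\qquad\text{for all }s\le n+3y.\tag{16}$$
Listing the observations in uniformly random order turns multinomial counts into an i.i.d. sample, so a test may use a subsample.

### 6.1 Upper bound

*Proof of Proposition 3.* Let $\varepsilon>\varepsilon^*_{\mathcal P}(\mu,t,\eta-\zeta)$. By (6), some test of the Poisson null $(n-y)q_0^-$ has risk at most $\eta-\zeta/2$ at separation $\varepsilon$.

Draw $N\sim\operatorname{Poisson}(n-y)$. If $N\le n$, apply that test to the counts of categories $2,\dots,p$ among the first $N$ observations. If $N>n$, accept. With an unlimited sample, these counts would have law $P_{(n-y)q^-}$. By (16), the resulting test has risk at most $\eta-\zeta/4$ against $\|q^--q_0^-\|_t\ge\varepsilon/(n-y)$.

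In addition, reject if $|X_1-nq_0(1)|>\sqrt{2V\ell}+\ell$. By (A3), this adds at most $\zeta/4$ to the Type I error. Let $D=n|q(1)-q_0(1)|$, so that $\operatorname{Var}_qX_1\le V+D$. Outside an event of probability $\zeta/4$, acceptance implies
$$D\le2\sqrt{2V\ell}+\sqrt{2D\ell}+2\ell\le2\sqrt{2V\ell}+D/2+3\ell,$$
and hence $D<7(\sqrt{V\ell}+\ell)$.

If $\|q-q_0\|_t\ge\varepsilon/(n-y)+7(\sqrt{V\ell}+\ell)/n$, then $q$ lies in the alternative of at least one of the two tests. The combined test has risk at most $\eta$. ∎

### 6.2 Lower bound

*Proof of Proposition 4.* Let $\varepsilon>\varepsilon^*_{\mathcal M}$, and let $\varphi$ be a multinomial test with risk at most $\eta+\zeta/2$ at separation $\varepsilon$. Put $n'=n+y$. We construct a test of the Poisson null $n'q_0^-$ from data $X_2,\dots,X_p$ with rates $\lambda=(\lambda_2,\dots,\lambda_p)$.

Simulate an independent $X_1\sim\operatorname{Poisson}(\lambda_1)$, where $\lambda_1=n'q_0(1)$. Let $N=\sum_{j\ge1}X_j$ and $s=\sum_{j\ge1}\lambda_j$. Reject if $|N-n'|>y$. Otherwise $N\ge n$, and we apply $\varphi$ to a random subsample of size $n$. Given $N$, that subsample has law $\operatorname{Multinomial}(n,q)$ with $q(j)=\lambda_j/s$.

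By (16), the first step adds at most $\zeta/4$ to the Type I error. If $|s-n'|>2y$, it rejects with probability at least $1-\zeta/4$, by (16) and stochastic monotonicity in $s$.

Suppose instead that $|s-n'|\le2y$. Since $\|q_0^-\|_t^2\le\|q_0^-\|_2^2\le V/n$,
$$\|\lambda-n'q_0^-\|_t\le s\|q-q_0\|_t+2y\|q_0^-\|_t\le(n+3y)\|q-q_0\|_t+4\sqrt{V\ell}.$$
So a Poisson separation of $(n+3y)\varepsilon+4\sqrt{V\ell}$ forces $\|q-q_0\|_t\ge\varepsilon$. At that separation, our test has risk at most $\eta+\zeta$. Since $\mu\le n'q_0^-$, (6) completes the proof. ∎

*Proof of Proposition 5.* Let $S$ be whichever of $\{1\}$ and $\{2,\dots,p\}$ has the smaller $q_0$-mass, and call that mass $w$. Then $w\le1/2$ and $V\le nw$. For $c\le1/32$, set
$$\Delta=c\Big\{1\wedge\Big(\frac Ln\vee\sqrt{\frac{Lw}n}\Big)\Big\}.$$
Let $q$ give mass $w+\Delta$ to $S$ and keep the conditional laws of $q_0$ on $S$ and $S^c$. If $w=0$, the law on $S$ is arbitrary. Then $\|q-q_0\|_t\ge|q(1)-q_0(1)|=\Delta$, and
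$$n\operatorname{KL}(q_0\|q)\le\frac{n\Delta^2}{(w+\Delta)(1-w-\Delta)}\le4n\Big(\Delta\wedge\frac{\Delta^2}w\Big)\le4cL .$$
If $L\ge2$, (A4) bounds the risk below by $\frac12e^{-L/8}>e^{1-L}>\eta$. If $L=1$, it gives the bound $1-\sqrt{2c}$, which exceeds $\eta$ for small $c$. ∎

### 6.3 Asymptotic constants

*Proof of Theorem 5.* Since $\mu_j\le n/j$, (A1) gives $h_{\mu_j}(3n)\ge\log(1+3j)\ge\log(ej)$. Hence $M=M(\mu)\le3n$. If $n<64\ell$, both $M$ and $n\varepsilon^*_{\mathcal M}$ are bounded in terms of $\eta$, and there is nothing to prove.

Otherwise, apply Theorem 3 at levels $\eta\pm\zeta$ in Propositions 3 and 4. Using $\mu_1\le2V$, we obtain
$$|n\varepsilon^*_{\mathcal M}-M|\le3My/n+C_\eta\sqrt{1+V+M}.$$
Since $My/n=2M\sqrt{\ell/n}\le2\sqrt{3\ell M}$, the stated inequality follows.

If $M/\sqrt{1+V}\to\infty$, the remainder is $o(M)$ and the threshold is sharp. Otherwise, along a subsequence, $n\varepsilon^*_{\mathcal M}=O(\sqrt{1+V})$ at level $1/2$. At level $\eta$, Proposition 5 gives $n\varepsilon^*_{\mathcal M}\gtrsim\sqrt{L(1+V)}$ for large $n$. A sufficiently small fixed $\eta$ then rules out a sharp threshold. ∎

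## Appendix: Auxiliary tools

**The function $h_\xi$.** We have $h_\xi(y)=\int_0^y\log(1+z/\xi)\,dz$. Thus $h_\xi(y)$ is convex and increasing in $y$, vanishes at $y=0$, and is decreasing in $\xi$. Concavity of the integrand and the bounds $x/(1+x)\le\log(1+x)\le x$ give
$$\frac{y^2}{2(\xi+y)}\le\frac y2\log\Big(1+\frac y\xi\Big)\le h_\xi(y)\le\min\Big\{y\log\Big(1+\frac y\xi\Big),\ \frac{y^2}{2\xi}\Big\}.\tag{A1}$$

**Tail bounds** [2, Chapter 2]. For $\xi>0$ and $y\ge0$,
$$P\{|\operatorname{Poisson}(\xi)-\xi|\ge y\}\le2e^{-h_\xi(y)}.\tag{A2}$$
For a binomial variable $Y$ and $\ell>0$, Bernstein's inequality gives
$$P\big\{|Y-EY|>\sqrt{2\ell\operatorname{Var}Y}+\ell\big\}\le2e^{-\ell}.\tag{A3}$$

**Divergences** [15, Chapter 2]. Let $H^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. It is subadditive over products. Moreover,
$$d_{TV}\le H,\qquad d_{TV}\le\sqrt{\operatorname{KL}/2},\qquad1-d_{TV}\ge\tfrac12e^{-\operatorname{KL}},\qquad\operatorname{KL}\le\chi^2,\qquad\mathcal R\ge1-d_{TV}(P_0,Q).\tag{A4}$$
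In the last inequality, which is Le Cam's bound, $\mathcal R$ is the minimax risk, $P_0$ is the null law, and $Q$ is any mixture of laws in the alternative.
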